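\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Eh}{\widehat{\mathbb{E}}}
\newcommand{\Ph}{\widehat{\mathbb{P}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\law}{\mathscr{L}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Exp}{\operatorname{Exp}}

\title{Spectral measures for exponential approximation\\ and the theorems of Kolmogorov and Yaglom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
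\maketitle

\begin{abstract}
To a branching process with arbitrary types and arbitrary time-dependent
reproduction we attach a self-adjoint operator, built from the spine of the
size-biased tree. We show that the equilibrium distribution of the population
size is approximated by a mixture of exponential laws whose mixing measure is a
spectral measure of this operator. The error bound is explicit and assumes only
that the mean is finite. Under a Lindeberg condition it follows that every Yaglom
limit is a mixture of exponentials, that the limit is exponential if and only if
an additive functional of the spine obeys the weak law of large numbers, and
that Kolmogorov's estimate alone implies Yaglom's theorem. Under a further
condition, the survival probability is asymptotic to a capacity. Applications
are given to varying environments, to branching Markov chains without a spectral
gap, and to branching random walk in a space--time random environment. The main
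tools are a comparison with an electrical network and an exact Stein identity.
\end{abstract}

\section{Introduction}

A critical Galton--Watson process with offspring variance $\sigma^2$ survives
for $n$ generations with probability asymptotic to $2/(\sigma^2n)$
[Kolmogorov (1938)], and the size of a surviving population is asymptotically
exponential [Yaglom (1947)]. These two theorems have been extended one class of
processes at a time: to finitely many types by Joffe and Spitzer (1967), to
varying environments by Jagers (1974), Dolgopyat et al.\ (2018) and Kersting
(2020), and to spatial processes by Powell (2019) and Harris et al.\ (2022),
among many others. The proofs use regularity of the offspring laws and, when
there are several types, some form of the Perron--Frobenius property. Without
that property the limit may still be exponential, but other limits also occur
[see, e.g., Foster and Ney (1978)]. What has been lacking is a counterpart of the
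general theory for sums of independent random variables: a description of the
possible limits, a criterion for the exponential one, and an error bound that is
valid for every process.

Pek\"oz and R\"ollin (2011) showed that the equilibrium distribution of renewal
theory is well suited to such questions. They combined it with Stein's method and
the size-biased tree of Lyons, Pemantle and Peres (1995) to obtain the
Wasserstein rate $\log n/n$ in Yaglom's theorem, and Cardona-Tob\'on, Jaramillo
and Palau (2024) carried this over to varying environments. Their coupling uses
that the contributions of different generations along the spine are independent,
which fails once there are several types.

In this article we treat discrete-time branching processes in general. We show
that the nonlinear equation for the Laplace transform of the population size can
be replaced by a \emph{linear} equation on the space of spine paths, at a cost
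that depends only on the largest branching event seen from the spine. The linear
equation is self-adjoint, and the spectral theorem then identifies the limit
laws. The limit is exponential exactly when the constant function is nearly an
eigenvector, and this turns out to be a law of large numbers, much as in Raikov's
criterion for the central limit theorem.

Several ideas have precedents. Lyons (1992) proved that the survival probability
for percolation on a tree agrees with an effective conductance up to a factor
of~2; see also Marchal (1998). Le Gall (1994) used the symmetry of the Brownian
snake to express hitting probabilities of super-Brownian motion as capacities,
and our operator is a discrete relative of the Green operator of the snake.
Mixtures of exponentials are familiar as hitting time laws of reversible chains
[Keilson (1979), Aldous and Brown (1992)]. The decomposition at the leftmost
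surviving line appears in Lyons, Pemantle and Peres (1995) and Geiger (1999), and
van der Hofstad and Holmes (2013) showed how to upgrade a survival bound of the
right order to an asymptotic formula. To our knowledge, the approximation for
arbitrary branching processes and the resulting classification are new.

Section~\ref{sec:main} contains the general theorems, followed by the
constructions behind them and examples on the role of the hypotheses.
Section~\ref{sec:app} gives three applications. The proofs of the general
theorems are in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}

We write $\Exp(1)$ for the standard exponential law. For probability measures on
$[0,\infty)$ we use the total variation and Wasserstein distances
\[
 d_{\mathrm{TV}}(P,Q)=\sup_{D}|P(D)-Q(D)|,\qquad
 d_{\mathrm W}(P,Q)=\int_0^\infty|P(t,\infty)-Q(t,\infty)|\,dt.
\]
If $Z\ge0$ and $0<\E Z<\infty$, a random variable $Z^e$ has the
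\emph{equilibrium distribution} with respect to $Z$ if it has density
$\PP(Z>z)/\E Z$ on $(0,\infty)$. Equivalently,
\begin{equation}\label{eq:equi}
 \E e^{-\lambda Z^e}=\frac{\E(1-e^{-\lambda Z})}{\lambda\,\E Z},\qquad\lambda>0.
\end{equation}
Conditioning on $\{Z>0\}$ does not change this distribution. Since its density is
monotone, $Z^e/a$ converges in law to $\Exp(1)$ if and only if
\begin{equation}\label{eq:tail}
 \PP(Z>ta)\sim\frac{\E Z}{a}\,e^{-t}\qquad\text{for every }t>0.
\end{equation}

Let the type space $\X$ be a disjoint union of measurable spaces
$\X_0,\X_1,\dots$, where the index is the number of generations that remain. An
individual of type $x\in\X_n$, $n\ge1$, has a random finite brood
$(x_1,\dots,x_N)$ of types in $\X_{n-1}$. The law of the brood is an arbitrary
measurable function of $x$, and individuals reproduce independently. An
individual of type $x\in\X_0$ has no children and carries a weight $h(x)>0$. Let
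$Z$ be the total weight of the final generation. If all weights equal~1, it is
the population size. Under $\PP_x$ the process starts from one individual of
type $x$, and we put
\[
 h(x)=\E_xZ\qquad(x\in\X).
\]
Our only standing assumption is that $h$ is finite. Types with $h=0$ are deleted.

\begin{definition}
For $x\in\X_n$, the \emph{spine} is the following Markov chain, whose law we
denote by $\Ph_x$. Put $X_0=x$. Given $X_{k-1}=x'$, sample a brood with a
distinguished member $J$ according to
\[
 \Eh F(x_1,\dots,x_N;J)=\frac1{h(x')}\,\E_{x'}\sum_{i=1}^Nh(x_i)F(x_1,\dots,x_N;i),
\]
and put $X_k=x_J$ and $B_k=\sum_{j\ne J}h(x_j)$. Let $\F_k$ be generated by the
first $k$ broods and their distinguished members, and let
\[
 A_k=B_1+\dots+B_k,\qquad A=A_n,\qquad B^*=\max\{B_1,\dots,B_n,h(X_n)\}.
\]
\end{definition}

Thus $B_k$ is the expected contribution to $Z$ of the siblings of the $k$th
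individual on the spine. For a critical Galton--Watson process the $B_k$ are
i.i.d.\ with mean $\sigma^2$.

\begin{definition}
Let $K$ be the nonnegative self-adjoint operator on $L^2(\F_n,\Ph_x)$ given by
\begin{equation}\label{eq:K}
 Kg=\frac12\sum_{k=1}^nB_k\,\Eh(g\,|\,\F_k).
\end{equation}
The \emph{spectral measure} $\nu_x$ is the spectral measure of $K$ at the
constant function~1. It is a probability measure on $[0,\infty)$.
\end{definition}

If the $B_k$ are unbounded, $K$ is defined by the closed quadratic form
$\frac12\sum_k\Eh[B_k\,\Eh(g|\F_k)^2]$. Its domain is dense, because it contains
every bounded $g$ that vanishes outside $\{A\le C\}$ for some $C$.

Our first theorem compares $Z^e$ with an exponential random variable whose mean
is drawn from $\nu_x$. The bound does not depend on the number of generations.

\begin{theorem}\label{thm:spec}
For every branching process, every $x\in\X$ and every $\lambda>0$,
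\begin{equation}\label{eq:spec}
 \Bigl|\E_xe^{-\lambda Z^e}-\int\frac{\nu_x(dt)}{1+\lambda t}\Bigr|
 \le9\,\Eh_x(1\wedge\lambda B^*).
\end{equation}
Furthermore, for any $a>0$ and $0<\varepsilon<1$,
\begin{equation}\label{eq:specexp}
 \Bigl|\E_xe^{-\lambda Z^e/a}-\frac1{1+\lambda}\Bigr|
 \le9\,\Eh_x\Bigl(1\wedge\frac{\lambda B^*}a\Bigr)
 +\Ph_x\Bigl(\Bigl|\frac A{2a}-1\Bigr|>\varepsilon\Bigr)+\varepsilon.
\end{equation}
\end{theorem}

In limit theorems we consider a sequence of starting types and of constants
$a>0$, and we suppress the index. This includes triangular arrays, since $\X$ may
be a disjoint union of unrelated type spaces. The \emph{Lindeberg condition} is
\begin{equation}\label{eq:L}
 B^*/a\to0\qquad\text{in $\Ph$-probability.}
\end{equation}
We count the point mass at $0$ as an exponential law with mean $0$.

\begin{theorem}\label{thm:iff}
Assume \eqref{eq:L}.
\begin{enumerate}
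\item[(i)] $Z^e/a$ converges in law to $\Exp(1)$ if and only if $A/a\to2$ in
$\Ph$-probability.
\item[(ii)] Let $a=\E(Z|Z>0)$. Then every weak limit point of $\law(Z/a\,|\,Z>0)$
is a mixture of exponential laws, and $\law(Z/a\,|\,Z>0)\to\Exp(1)$ if and only
if $A/a\to2$ in $\Ph$-probability.
\end{enumerate}
Conversely, every mixture of exponential laws with mean one is the limit in
\textup{(ii)} for some sequence satisfying \eqref{eq:L}.
\end{theorem}

It follows that the second moment method loses at least a factor of 2 on
branching processes that satisfy \eqref{eq:L}, and that Yaglom's theorem holds
whenever it loses no more.

\begin{corollary}\label{cor:second}
Suppose that $\E Z^2<\infty$ and that \eqref{eq:L} holds with $a=\E Z^2/\E Z$.
Then
\begin{equation}\label{eq:two}
 \liminf\ \PP(Z>0)\,\frac{\E Z^2}{(\E Z)^2}\ge2.
\end{equation}
If the expression in \eqref{eq:two} converges to $2$, then
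$\law(2Z/a\,|\,Z>0)\to\Exp(1)$.
\end{corollary}

The survival probability can be dominated by small populations that $Z^e$ does
not see (Example~\ref{ex:sterile}). To exclude them we need information at all
scales. Call a measurable $r:\X\to[1,\infty)$ a \emph{scale function} if
\begin{itemize}
\item $r=1$ on $\X_0$;
\item for some $c\in(0,1]$, every child $x'$ of an individual of type $x$ has
$r(x')\ge c\,r(x)$;
\item for some $R_0$, the ratio $\PP_x(Z>0)/h(x)$ is bounded on $\{r\ge R_0\}$.
\end{itemize}
The last requirement is automatic if the weights are bounded away from zero. Let
$\tau$ be the first $k$ with $r(X_k)\le r(X_0)/2$.

\begin{theorem}\label{thm:cap}
Let $r$ be a scale function. All hypotheses and conclusions below refer to every
sequence of starting types with $r=r(x)\to\infty$. Assume that $B^*/r\to0$ in
probability.
\begin{enumerate}
\item[(i)] If $A/r$ and $r/A_\tau$ are bounded in probability, then
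\begin{equation}\label{eq:cap}
 \PP_x(Z>0)\sim h(x)\int\frac{\nu_x(dt)}{1+t}\asymp\frac{h(x)}{r}.
\end{equation}
Moreover, if $\mu_x$ is the probability measure proportional to
$\nu_x(dt)/(1+t)$, then
\begin{equation}\label{eq:capmix}
 \E_x(e^{-\lambda Z/r}\,|\,Z>0)-\int\frac{\mu_x(dt)}{1+\lambda t/r}\to0
 \qquad\text{for every }\lambda>0.
\end{equation}
\item[(ii)] We have $A/r\to1$ in probability if and only if
\[
 \PP_x(Z>0)\sim\frac{2h(x)}{r}\qquad\text{and}\qquad
 \law_x(2Z/r\,|\,Z>0)\to\Exp(1).
\]
\end{enumerate}
\end{theorem}

The bounds of Theorem~\ref{thm:spec} concern Laplace transforms, and we do not
have a bound in a stronger metric for general mixtures. In the exponential case
Stein's method provides one. Put each brood on the spine in an independent
uniformly random order, and let $B_k^-$ be the part of $B_k$ due to the siblings
to the left of the spine. With $U$ uniform on $[0,1]$ and independent of the
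spine, set
\begin{gather*}
 H=(1-U)h(X_n)+\sum_{k=1}^nB_k^-,\qquad
 \bar B_k=\Eh(B_k\,|\,X_{k-1},X_k),\qquad\bar A=\sum_{k=1}^n\bar B_k.
\end{gather*}
Let $s_k$ be the sum of $\PP_{x_j}(Z>0)$ over the siblings $x_j$ of $X_k$.

\begin{theorem}\label{thm:stein}
If $\E_xZ^2<\infty$, then for every $a>0$ the distance
$d_{\mathrm{TV}}(\law_x(Z^e/a),\Exp(1))$ is bounded by each of
\begin{equation}\label{eq:stein1}
 \Eh_x\Bigl|\frac Ha-1\Bigr|
\end{equation}
and
\begin{equation}\label{eq:stein2}
 \Eh_x\Bigl|\frac{\bar A}{2a}-1\Bigr|
 +\frac1a\,\Eh_x\Bigl\{h(X_n)+2\sum_{k=1}^n(B_k+\bar B_k)(1\wedge s_k)\Bigr\}.
\end{equation}
If $a=\E_x(Z|Z>0)$, then $d_{\mathrm W}(\law_x(Z/a\,|\,Z>0),\Exp(1))$ is at most
twice either bound.
\end{theorem}

\subsection{Constructions and examples}

\subsubsection{Equilibrium distribution via the spine}\label{sec:tree}

Attach an independent copy of the branching process to each sibling of the spine.
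The result is the family tree biased by $Z$, and the end of the spine is a member
of the final generation chosen in proportion to its weight [Lyons, Pemantle and
Peres (1995), Kurtz et al.\ (1997)]. Its total weight $Z^s$ has the size-biased
law of $Z$. In particular,
\begin{equation}\label{eq:second}
 \E_xZ^2/\E_xZ=\Eh_x\{A+h(X_n)\}.
\end{equation}
Order all broods uniformly at random, and lay out the weights of the final
generation as consecutive intervals in the induced order. A uniform point of the
interval belonging to the spine is then uniform on an interval of length $Z^s$.
As in Pek\"oz and R\"ollin (2011), the length to its right has the equilibrium
distribution, so we may take
\begin{equation}\label{eq:Ze}
 Z^e=R_1+\dots+R_n+Uh(X_n),
\end{equation}
where $R_k$ is the weight descending from the siblings to the right of $X_k$.

\subsubsection{The network}

When the brood laws are discrete, the possible histories of the spine form a
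tree. Give resistance $B_k/(2p)$ to the edge that leads to a history of length
$k$ and probability $p$. Join each complete history to the ground by a resistance
$1/(\lambda p)$. By Lemma~\ref{lem:lin} below, the effective conductance between
the root and the ground is $\int\lambda(1+\lambda t)^{-1}\nu_x(dt)$. Thus
\eqref{eq:cap} is an asymptotically exact relation between survival and capacity.

\subsubsection{The role of the hypotheses}

\begin{example}
Neither implication in Theorem~\ref{thm:iff}(i) holds without \eqref{eq:L}. Take
one generation with unit weights. If the brood size is geometric with mean
$a\to\infty$, then $Z^e/a$ tends to $\Exp(1)$, while $A/a$ has a gamma limit. If
the brood size is the constant $2a$, then $A/a\to2$, while $Z^e/a$ is uniform on
$[0,2]$.
\end{example}

\begin{example}\label{ex:sterile}
With probability $n^{-1/2}$ let the ancestor found a line of single children, and
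otherwise let it found a critical Galton--Watson process with finite variance
$\sigma^2>0$. After $n$ generations, \eqref{eq:L} and \eqref{eq:tail} hold with
$a=\sigma^2n/2$, but $\PP(Z>0)\sim n^{-1/2}$. So Kolmogorov's estimate does not
follow from a law of large numbers at a single scale.
\end{example}

\section{Applications}\label{sec:app}

\subsection{Varying environments}

Let there be one type per generation. Let $\xi_k$ be the number of children of an
individual of generation $k-1$, with $0<\E\xi_k<\infty$, and let $Z$ be the size
of generation $n$. The laws of the $\xi_k$ may depend on $n$. Put
$h_k=\prod_{j=k+1}^n\E\xi_j$. Then the variables $B_k=(\xi_k^s-1)h_k$ are
independent, where $\xi_k^s$ has the size-biased law of $\xi_k$. Kersting (2020)
proved Yaglom's theorem under a regularity condition on the second moments. The
following result needs no second moments. It also shows that, when the
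generations are individually negligible, the Lindeberg condition is necessary.

\begin{theorem}\label{thm:bpve}
Assume that $\max_{k\le n}h_k/a\to0$ and that
$\max_k\Ph(B_k>\varepsilon a)\to0$ for every $\varepsilon>0$. Then $Z^e/a$
converges in law to $\Exp(1)$ if and only if
\begin{equation}\label{eq:LF}
 \sum_k\Ph(B_k>\varepsilon a)\to0\ \text{ for all }\varepsilon>0,\qquad
 \frac1a\sum_k\Eh\{B_k\I[B_k\le a]\}\to2.
\end{equation}
For $a=\E(Z|Z>0)$, this is equivalent to $\law(Z/a\,|\,Z>0)\to\Exp(1)$.
\end{theorem}

\begin{proof}
The first condition in \eqref{eq:LF} is equivalent to \eqref{eq:L}. When it
holds, the second is equivalent to $A/a\to2$, by truncation and Chebyshev's
inequality. By Theorem~\ref{thm:iff} and \eqref{eq:equi}, it remains to derive
the first condition from the convergence of $Z^e/a$.

Let $w_k(\lambda)$ be $a/h_k$ times the expectation of $1-e^{-\lambda Z/a}$ for
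the process started from one individual in generation $k$. Then
$w_0\le w_k\le\lambda$, $w_0\to\lambda/(1+\lambda)$ and $w_n\to\lambda$. For
$0<z\le a/h_k$ define the random function
\[
 \psi_k(z)=\frac1z\int_0^1\bigl\{1-(1-tzh_k/a)^{\xi_k^s-1}\bigr\}\,dt,
\]
which is nonincreasing in $z$ by concavity. The identity
$1-(1-u)^j=ju\int_0^1(1-tu)^{j-1}dt$ gives
$w_{k-1}=w_k\{1-w_k\Eh\psi_k(w_k)\}$. Since
$w_k\Eh\psi_k(w_k)\le\Eh(1\wedge\lambda B_k/a)\to0$ uniformly in $k$,
\[
 \sum_k\Eh\psi_k(w_k(\lambda))=(1+o(1))\Bigl(\frac1{w_0}-\frac1{w_n}\Bigr)\to1
 \qquad\text{for every }\lambda>0.
\]
Now $w_k(1/4)\le1/4$, and eventually $w_k(2)\ge w_0(2)\ge1/2$. Subtracting the
relations for $\lambda=1/4$ and $\lambda=2$ and using monotonicity, we obtain
\[
 \sum_k\Eh\{\psi_k(1/4)-\psi_k(1/2)\}\to0.
\]
The differences inside the expectations are nonnegative. Because
$|(1-z)^j-e^{-jz}|\le z$ on $[0,1]$, the $k$th difference is within $2h_k/a$ of
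$2\int_0^1(1-e^{-tB_k/(4a)})^2dt$. It is therefore bounded away from zero on
$\{B_k>\varepsilon a\}$, and the claim follows.
\end{proof}

\begin{remark}
For a critical Galton--Watson process with a finite third moment we have
$\bar A=\sigma^2n$ and $s_k\le CB_k/(n-k+1)$, while
$\E(Z|Z>0)=\sigma^2n/2+O(\log n)$ [Harris (1963), Section~I.10]. Hence
\eqref{eq:stein2} is $O(\log n/n)$, the rate of Pek\"oz and R\"ollin (2011).
\end{remark}

\subsection{Branching Markov chains}

Consider a time-homogeneous branching process on an arbitrary measurable space.
Assume that it is critical, in the sense that
$\E_x\sum_i\varphi(x_i)=\varphi(x)$ for some finite $\varphi>0$. Let $Z_n$ be the
sum of $\varphi$ over generation $n$. Then $h=\varphi$, and the spine is a
homogeneous Markov chain. Results such as that of Harris et al.\ (2022) assume
that the mean semigroup converges uniformly to its Perron--Frobenius projection.
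For $Z_n$, no mixing of the types is needed.

\begin{theorem}\label{thm:markov}
\textup{(i)} Suppose that the spine has an ergodic stationary law $\pi$ with
$\int\varphi\,d\pi<\infty$ and $\sigma^2:=\Eh_\pi B_1\in(0,\infty)$. Then, for
$\pi$-almost every $x$ and every $t>0$,
\[
 \PP_x(Z_n>t\sigma^2n/2)\sim\frac{2\varphi(x)}{\sigma^2n}\,e^{-t}.
\]

\textup{(ii)} Suppose that $\varphi$ is bounded, that the laws of $B_1$ under the
$\Ph_x$ are uniformly integrable, and that
$\sup_x\PP_x(Z_m>0)/\varphi(x)<\infty$ for some $m$. Let $\sigma^2>0$. Then
\[
 \PP_x(Z_n>0)\sim\frac{2\varphi(x)}{\sigma^2n}\quad\text{and}\quad
 \law_x\Bigl(\frac{2Z_n}{\sigma^2n}\Bigm|Z_n>0\Bigr)\to\Exp(1)
 \quad\text{uniformly in }x
\]
if and only if $\E_xZ_n^2/(n\varphi(x))\to\sigma^2$ uniformly in $x$.
\end{theorem}

\begin{proof}
(i) The broods are conditionally independent given the types on the spine, so
the spine together with its broods is stationary and ergodic under $\Ph_\pi$. The
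ergodic theorem gives $A/n\to\sigma^2$ and $B^*/n\to0$ almost surely. Apply
Theorem~\ref{thm:iff}(i) and \eqref{eq:tail}.

(ii) The function $r(x,n)=1\vee\sigma^2n$ is a scale function, and
\[
 \Ph_x\Bigl(\max_kB_k>\varepsilon n\Bigr)\le n\sup_y\Ph_y(B_1>\varepsilon n)\to0.
\]
By Theorem~\ref{thm:cap}(ii) and \eqref{eq:second}, it suffices to show that
$A_n/n\to\sigma^2$ uniformly in probability if and only if
$\Eh_xA_n/n\to\sigma^2$ uniformly. The forward implication follows from uniform
integrability. For the converse, choose $l$ with
$\sup_x|\Eh_xA_l/l-\sigma^2|\le\varepsilon$, and split $A_n$ into blocks of length
$l$. Subtracting from each block its conditional mean leaves uniformly integrable
martingale differences. By truncation, their sum is $o(n)$ in $L^1$, uniformly in
$x$.
\end{proof}

Next we count particles in a target set. Let the offspring number $\xi$ have a
fixed law with mean one and variance $\sigma^2\in(0,\infty)$, and let each child
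take an independent step according to a Markov kernel $P$. Let $Z$ be the number
of particles in a set $D$ at time $n$. The kernel, the set and the starting point
are arbitrary and may depend on $n$. The spine is the chain conditioned to be in
$D$ at time $n$.

\begin{corollary}\label{cor:target}
If $b:=\E Z^2/\E Z\to\infty$, then \eqref{eq:L} holds for any $a\asymp b$, so
that Corollary~\ref{cor:second} applies. For such $a$, the tail estimate
\eqref{eq:tail} holds if and only if
\[
 \frac{\sigma^2}{a}\sum_{k=0}^{n-1}P^{n-k}(X_k,D)\to2\qquad\text{in probability.}
\]
\end{corollary}

\begin{proof}
We have $\Eh(B_k|\F_{k-1})=\sigma^2P^{n-k+1}(X_{k-1},D)$. Since $h\le1$, the
variable $B_k$ is at most the number of siblings. Together with
\eqref{eq:second}, this gives
\[
 \sum_k\Eh\{B_k\I[B_k>\varepsilon b]\}
 \le\frac b{\sigma^2}\,\E\{(\xi^s-1)\I[\xi^s-1>\varepsilon b]\}=o(b),
\]
and \eqref{eq:L} follows. The martingale obtained by centering the
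$B_k\I[B_k\le\varepsilon b]$ has variance at most $\varepsilon b^2$. Hence $A$
differs from its compensator by $o(b)$ in probability, and
Theorem~\ref{thm:iff}(i) applies.
\end{proof}

For a single site of $\mathbb Z^2$, this is the setting of Lalley and Zheng
(2011) and of Bai, Chen and Lin (2026).

\subsection{Branching random walk in a random environment}

Let $\omega=(m_{k,x})_{k\ge0,\,x\in\mathbb Z^d}$ be i.i.d.\ positive random
variables with mean one and $\chi:=\E m_{0,0}^2<\infty$. A particle at $x$ at time
$k$ has a Poisson number of children with mean $m_{k,x}$, and each child moves to
an independent uniformly chosen neighbor of $x$. Start with one particle at the
origin, and let $Z_n$ be the size of generation $n$. We write $\PP^\omega$ for the
law given the environment and $\PP$ for the averaged law. Under $\PP$ the process
does not have the branching property. For background see Birkner, Geiger and
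Kersting (2005), and Garet and Marchand (2013), who proved extinction at
criticality.

The quenched mean $W_n=\E^\omega Z_n$ is the partition function of a directed
polymer. Let $q$ be the probability that two independent simple random walks
from the origin occupy the same site at some positive time. If $d\ge3$ and
$\chi q<1$, then $W_n$ converges in $L^2$ to an almost surely positive limit $W$
[Bolthausen (1989)]. The number of meetings of the two walks, counting time $0$,
is geometric, which gives
\[
 \Gamma:=\E W^2=\frac{\chi(1-q)}{1-\chi q}.
\]

\begin{theorem}\label{thm:re}
Let $d\ge3$ and $\chi q<1$. Then
\[
 n\,\PP^\omega(Z_n>0)\to\frac{2W}\Gamma\quad\text{in }L^1,
\]
and in particular $\PP(Z_n>0)\sim2/(\Gamma n)$. Given $Z_n>0$, the law of
$2Z_n/(\Gamma n)$ converges to $\Exp(1)$ under $\PP$, and it does so in
probability under $\PP^\omega$.
\end{theorem}

\begin{proof}
Let $W_j(k,x)$ and $W(k,x)$ denote $W_j$ and $W$ for the environment shifted to
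$(k,x)$. For fixed $\omega$ and horizon $n$ we have $h(k,x)=W_{n-k}(k,x)$. The
siblings of $X_k$ form an ordinary Poisson brood of $X_{k-1}$.

Bias $\omega$ by $W_n$ and then sample the spine. The spine becomes a simple
random walk, with the environment size-biased along its path and unchanged
elsewhere; this is the construction used by Birkner (2004). These laws are
consistent in $n$. They extend to a law $Q$ under which $\omega$ has density $W$,
and under which the successive time layers, seen from the spine and including the
step and the siblings, are i.i.d. Define $B_k^\infty$ like $B_k$, but with
$W(k,\cdot)$ in place of $W_{n-k}(k,\cdot)$. This is a stationary ergodic
sequence under $Q$. Summing over the neighbors $e$ of the origin,
\[
 \E_QB_1^\infty=\E\Bigl\{W\,\frac{m_{0,0}}{2d}\sum_eW(1,e)\Bigr\}=\E W^2=\Gamma.
\]
By the same formula and the Cauchy--Schwarz inequality,
\[
 \E_Q|B_k-B_k^\infty|\le\sqrt{\chi\Gamma}\,\|W_{n-k}-W\|_2.
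\]
Hence $A/n\to\Gamma$ and $B^*/n\to0$ in $Q$-probability. Put $a_n=\Gamma n/2$.
Apply \eqref{eq:specexp} for each $\omega$, multiply by $W_n$, and average. In
view of \eqref{eq:equi}, this yields
\begin{equation}\label{eq:relap}
 a_n\E^\omega(1-e^{-\lambda Z_n/a_n})\to\frac{\lambda W}{1+\lambda}
 \qquad\text{in }L^1.
\end{equation}

Let $p_n=\PP(Z_n>0)$. The quenched probability that a particle of generation $j$
has no descendants $l$ generations later is a decreasing function of the
environment from time $j$ onward. Harris's correlation inequality therefore gives
\[
 p_{j+l}\le\E\{1-(1-p_l)^{Z_j}\}.
\]
Taking $j=1$ bounds $p_l$ by the survival probability of a critical
Galton--Watson process with variance $\chi$, so $p_l\le C/l$. Now take
$l=\lfloor\varepsilon n\rfloor$ and $j=n-l$. For a fixed large $\lambda$ we have
$1-p_l\ge e^{-\lambda/a_j}$ for all large $n$, and \eqref{eq:relap} gives
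$\limsup a_np_n\le1/(1-\varepsilon)$. Thus $\limsup a_np_n\le1$.

The variable $a_n\PP^\omega(Z_n>0)$ dominates the left side of \eqref{eq:relap},
and the mean of the difference is asymptotically at most $1/(1+\lambda)$. Letting
$\lambda\to\infty$ proves the first assertion. Dividing \eqref{eq:relap} by the
survival probability, before or after averaging, gives the exponential limits.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

We shall need to stop the process early. Let $\SSS\supset\X_0$ be a measurable
set of types. In this section $\tau$ is the first time the spine enters $\SSS$.
All processes along the spine are stopped at $\tau$, and $B_k=0$ for $k>\tau$.
Given bounded boundary values $\theta\ge0$ on $\SSS$, define $v=\theta$ on $\SSS$
and, by induction on the generation,
\begin{equation}\label{eq:lin}
 v(x)=\Eh_x\frac{v(X_1)}{1+B_1v(X_1)/2},\qquad x\notin\SSS.
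\end{equation}
The map $z\mapsto z/(1+Bz/2)$ is increasing, concave and $1$-Lipschitz. Put
\[
 \alpha_k=\frac1{1+B_kv(X_k)/2},\qquad V_k=\alpha_1\cdots\alpha_k,\qquad
 M_k=V_kv(X_k).
\]
By \eqref{eq:lin}, $M$ is a bounded martingale with $M_0=v(x)$. Since
$V_{k-1}-V_k=B_kM_k/2$,
\begin{equation}\label{eq:kirch}
 1-V_\tau=\frac12\sum_{k\le\tau}B_kM_k.
\end{equation}
Write $v_\lambda$ for the solution with $\SSS=\X_0$ and $\theta\equiv\lambda$.

\begin{lemma}[The linear problem]\label{lem:lin}
Let $a,\lambda>0$. For any $\SSS$ and any $\theta\le\lambda$,
\begin{equation}\label{eq:up}
 v(x)\le\frac1{1/\lambda+a}+\lambda\,\Ph_x(A_\tau<2a).
\end{equation}
For $\SSS=\X_0$ and $\theta\equiv\lambda$ we have $V_n=(1+\lambda K)^{-1}1$, and
\begin{equation}\label{eq:low}
 v_\lambda(x)=\int\frac{\lambda\,\nu_x(dt)}{1+\lambda t}
 \ge\frac{\Ph_x(A\le2a)}{1/\lambda+a}.
\end{equation}
\end{lemma}

\begin{proof}
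Take expectations in \eqref{eq:kirch}. Since $M_\tau\le\lambda V_\tau$, we get
$\Eh\{M_\tau(1/\lambda+A_\tau/2)\}\le1$. Splitting $v(x)=\Eh M_\tau$ according to
whether $A_\tau\ge2a$ proves \eqref{eq:up}.

If $\SSS=\X_0$ and $\theta\equiv\lambda$, then $M_k=\lambda\Eh(V_n|\F_k)$, and
\eqref{eq:kirch} reads $V_n+\lambda KV_n=1$. The terms $B_kM_k$ are bounded by~2,
so $V_n$ lies in the form domain and the equation holds in the sense of forms.
The identity in \eqref{eq:low} follows because $v_\lambda(x)=\lambda\Eh V_n$.

Finally let $g=\I[A\le2a]$. The quadratic form of $K$ at $g$ is at most
$\frac12\sum_k\Eh\{B_k\Eh(g|\F_k)\}=\frac12\Eh(Ag)\le a\Eh g$. The
Cauchy--Schwarz inequality for the form of $1+\lambda K$, applied to $g$ and
$V_n$, gives $(\Eh g)^2\le(1+\lambda a)\,\Eh g\;\Eh V_n$.
\end{proof}

The branching property leads instead to the equation
\begin{equation}\label{eq:nonlin}
 u(x)=\E_x\Bigl\{1-\prod_{i=1}^N(1-u(x_i))\Bigr\},\qquad x\notin\SSS,
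\end{equation}
which is satisfied by $\E_x(1-e^{-\lambda Z})$ and by $\PP_x(Z>0)$. The next lemma
is the main step.

\begin{lemma}[Comparison]\label{lem:comp}
Let $u:\X\to[0,1]$ solve \eqref{eq:nonlin}, with $u\le\lambda h$ on $\SSS$. Let
$v$ solve \eqref{eq:lin} with $\theta=u/h$. Then
\[
 |u(x)/h(x)-v(x)|\le8\lambda\,\Eh_x(1\wedge\lambda B^*).
\]
\end{lemma}

\begin{proof}
Multiplying all weights by $\lambda$, we may assume that $\lambda=1$. Put $w=u/h$.
By induction, $w$ and $v$ take values in $[0,1]$.

For a brood $(x_1,\dots,x_N)$, write $h_i,u_i,v_i,w_i$ for the values at $x_i$.
Let $B_{(i)}=\sum_{j\ne i}h_j$, and put
\[
 \alpha_{(i)}=\frac1{1+B_{(i)}v_i/2},\qquad
 \rho_{(i)}=\int_0^1\prod_{j\ne i}(1-tu_j)\,dt.
\]
Let $\rho_k$ be the value of $\rho_{(J)}$ in the $k$th brood on the spine (and
$\rho_k=1$ for $k>\tau$), and let $\Pi_k=\rho_1\cdots\rho_k$. Since
$1-\prod_i(1-u_i)=\sum_iu_i\rho_{(i)}$, equation \eqref{eq:nonlin} says that
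$w(x)=\Eh_x\{\rho_1w(X_1)\}$. Hence $\Pi_kw(X_k)$ is a martingale.

We also have $hv\le2$ everywhere. On $\SSS$ this is clear. If $h_iv_i\le2$ for all
members of a brood, then $\alpha_{(i)}v_i\le2/(h_i+B_{(i)})=2/\sum_jh_j$. Thus
$\sum_ih_i\alpha_{(i)}v_i\le2$, and the claim follows by induction.

Consider the process
\[
 D_k=\Pi_kV_k\{w(X_k)-v(X_k)\}.
\]
It satisfies $|D_k|\le1$, $D_0=w(x)-v(x)$ and $D_n=0$. By the two martingale
properties,
\begin{equation}\label{eq:drift}
 \Eh(D_k-D_{k-1}|\F_{k-1})=\Pi_{k-1}V_{k-1}\,\Eh(t_k|\F_{k-1}),
\end{equation}
where $t_k$ is the value, at the distinguished member of the $k$th brood, of
\[
 t_{(i)}=\alpha_{(i)}v_i(1-\rho_{(i)})-\rho_{(i)}w_i(1-\alpha_{(i)})\in[-1,1].
\]

\emph{Step 1: one brood.} Fix a brood with parent $x'$. Let
$G=\{i:B_{(i)}<1\}$ and $d_{(i)}=(v_i-v(x'))^2+(w_i-w(x'))^2$. We claim that
\begin{equation}\label{eq:brood}
 \Bigl|\sum_ih_it_{(i)}\Bigr|\le\frac52\sum_{i\notin G}h_i
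 +\sum_{i\in G}h_iB_{(i)}
 \Bigl\{(1-\rho_{(i)})+(1-\alpha_{(i)})+\frac{d_{(i)}}2\Bigr\}.
\end{equation}

Let $i\in G$, drop the index $(i)$, and put $s=\sum_{j\ne i}u_j\le B<1$. The
Bonferroni inequalities give $s/2-s^2/6\le1-\rho\le s/2$. Hence $1-\rho\ge s/3$
and $|1-\rho-s/2|\le B(1-\rho)/2$. Also $1-\alpha\le B/2$ and
$Bv_i/2-(1-\alpha)=(1-\alpha)Bv_i/2$. It follows that
\[
 |\alpha v_i(1-\rho)-v_is/2|\le B(1-\rho),\qquad
 |\rho w_i(1-\alpha)-w_iv_iB/2|\le B(1-\alpha).
\]
So, up to an error $B_{(i)}\{(1-\rho_{(i)})+(1-\alpha_{(i)})\}$, the term
$t_{(i)}$ equals $\frac12v_i\sum_{j\ne i}h_j(w_j-w_i)$. We multiply this by $h_i$
and sum over $i\in G$.

By symmetry, the pairs with $j\in G$ contribute
\[
 -\frac14\sum_{i,j\in G}h_ih_j(v_i-v_j)(w_i-w_j).
\]
Since $|v_i-v_j|\,|w_i-w_j|\le d_{(i)}+d_{(j)}$, this is at most
$\frac12\sum_{i\in G}h_iB_{(i)}d_{(i)}$ in absolute value.

For the pairs with $j\notin G$, note that $\sum_{i\in G}h_iv_i\le3$. Indeed, if
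$i_0\in G$, then $h_{i_0}v_{i_0}\le2$, and the other terms add up to at most
$B_{(i_0)}<1$. These pairs therefore contribute at most
$\frac32\sum_{j\notin G}h_j$. Using $|t_{(i)}|\le1$ for $i\notin G$, we obtain
\eqref{eq:brood}.

\emph{Step 2: summing along the spine.} Let $\beta_k=1\wedge\max_{j\le k}B_j$, and
let $\zeta$ be the first $k$ with $B_k\ge1$. Put
\[
 d_k=(v(X_k)-v(X_{k-1}))^2+(w(X_k)-w(X_{k-1}))^2.
\]
We have $|\Eh D_{\zeta\wedge n}|\le\Ph(\zeta\le n)$. Sum \eqref{eq:drift} over
$k\le\zeta\wedge n$ and apply \eqref{eq:brood} to get
\[
 |D_0|\le\frac72\,\Ph(\zeta\le n)
 +\Eh\sum_k\beta_k\{\Pi_{k-1}(1-\rho_k)+V_{k-1}(1-\alpha_k)\}
 +\frac12\,\Eh\sum_k\beta_kd_k.
\]
Here $\Ph(\zeta\le n)\le\Eh\beta_n$. After bounding $\beta_k$ by $\beta_n$, the
middle sum telescopes and is at most $2\beta_n$.

For the last sum, $v(X_k)$ and $w(X_k)$ are submartingales with values in
$[0,1]$. Any such submartingale $Y$ satisfies
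\[
 \Eh\{(Y_k-Y_{k-1})^2|\F_{k-1}\}\le\Eh(Y_k^2-Y_{k-1}^2|\F_{k-1}).
\]
Hence $\Eh(\sum_{k\ge j}d_k|\F_j)\le d_j+2\le4$, and with $\beta_0=0$,
\[
 \Eh\sum_k\beta_kd_k=\Eh\sum_j(\beta_j-\beta_{j-1})\sum_{k\ge j}d_k\le4\,\Eh\beta_n.
\]
Altogether $|D_0|\le\frac{15}2\Eh\beta_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Apply Lemma~\ref{lem:comp} with $\SSS=\X_0$ and $u(x)=\E_x(1-e^{-\lambda Z})$. The
boundary values are $\theta=(1-e^{-\lambda h})/h$, so
$0\le\lambda-\theta\le\lambda(1\wedge\lambda h)$. The Lipschitz property of
\eqref{eq:lin} gives $|v(x)-v_\lambda(x)|\le\lambda\Eh_x(1\wedge\lambda h(X_n))$.
Dividing by $\lambda$ and using \eqref{eq:equi} and \eqref{eq:low} proves
\eqref{eq:spec}. For \eqref{eq:specexp}, replace $\lambda$ by $\lambda/a$. Then
apply \eqref{eq:up} with $a(1-\varepsilon)$ and \eqref{eq:low} with
$a(1+\varepsilon)$ in place of $a$.
\end{proof}

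\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Let $\tilde\nu$ be the image of $\nu_x$ under $t\mapsto t/a$.

(i) Sufficiency follows from \eqref{eq:specexp}. Conversely, suppose that $Z^e/a$
tends to $\Exp(1)$. By \eqref{eq:spec},
$\int(1+\lambda t)^{-1}\tilde\nu(dt)\to(1+\lambda)^{-1}$ for all $\lambda>0$.
Uniqueness of the Stieltjes transform gives $\tilde\nu\to\delta_1$. For
$g=(1+K/a)^{-1}1$, the spectral theorem then yields
\[
 \Eh\Bigl(g-\frac12\Bigr)^2
 =\int\Bigl(\frac1{1+t}-\frac12\Bigr)^2\tilde\nu(dt)\to0.
\]
By Doob's inequality, $\max_k|\Eh(g|\F_k)-1/2|\to0$ in probability. Now
\eqref{eq:kirch} states that
\[
 1-g=\frac1{2a}\sum_kB_k\,\Eh(g|\F_k).
\]
The left side tends to $1/2$, and the right side is $(A/a)(1/4+o(1))$ in
probability. Hence $A/a\to2$.

(ii) For this choice of $a$, \eqref{eq:equi} becomes
$\E(1-e^{-\lambda Z/a}|Z>0)=\lambda\E e^{-\lambda Z^e/a}$, so the criterion follows
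from (i). Let $\mu$ be a limit point of the conditional laws, and pass to a
subsequence along which $\tilde\nu$ converges vaguely to some $\nu$. By
\eqref{eq:spec},
\[
 \int(1-e^{-\lambda z})\,\mu(dz)=\int\frac{\lambda}{1+\lambda t}\,\nu(dt).
\]
Letting $\lambda\to\infty$ shows that $\int t^{-1}\nu(dt)\le1$. So $\mu$ is the
mixture in which the exponential law with mean $t$ has weight $t^{-1}\nu(dt)$,
with the remaining mass at $0$.

For the converse, let $T\ge0$ have mean one, and put
$J_n=\lfloor n(T\wedge n)\rfloor$. Give the ancestor a single child, with a label
$j$ chosen with probability proportional to $(j+1)\PP(J_n=j)$. This child starts a
Galton--Watson process with offspring law $(2^{-k-1})_{k\ge0}$ for $j$
generations. After that, every individual has exactly one child until generation
$n^2+1$. Given $j$, the process survives with probability $1/(j+1)$, and its size
is then geometric with mean $j+1$. Conditioned on survival, the label has the law
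of $J_n$. Thus $a=1+\E J_n\sim n$, and the conditional law of $Z/a$ tends to that
of $T$ times an independent standard exponential. Under $\Ph$ the ratio $j/n$ is
tight, so $B^*=O(\log n)$ in probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:second}]
By \eqref{eq:second}, the mean of $\nu_x$ is $\Eh A/2\le a/2$. So \eqref{eq:spec}
and Jensen's inequality give
\[
 \frac{a\,\PP(Z>0)}{\E Z}\ge\lambda\,\E e^{-\lambda Z^e/a}
 \ge\frac\lambda{1+\lambda/2}-o(1).
\]
Letting $\lambda\to\infty$ proves \eqref{eq:two}. If the limit is $2$, then
$y:=\E(Z|Z>0)\sim a/2$, and $\law(Z/y\,|\,Z>0)$ has mean one and second moment
tending to $2$. By Theorem~\ref{thm:iff}(ii), each limit point is a mixture of
exponentials with mean one and second moment at most $2$. Its mixing law has mean
one and second moment at most one, and is therefore $\delta_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
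Put $u(x)=\PP_x(Z>0)$ and $w=u/h$. Let $v=v_1\le1$, which by \eqref{eq:low} is the
integral in \eqref{eq:cap}. For a starting type $x$ with $r=r(x)$ large, take
$\SSS=\{x':r(x')\le r/2\}$. Only types with $cr/2\le r(x')\le r/2$ can be entrance
points of $\SSS$, so only the boundary values at these types matter. Write
$T\theta$ for the value at $x$ of the solution of \eqref{eq:lin} with boundary
values $\theta$. In particular, $Tv=v(x)$. Throughout, $o(1)$ is uniform as
$r\to\infty$.

(i) By hypothesis, for each $\delta>0$ there is an $\eta>0$ such that
\begin{equation}\label{eq:eta}
 \Ph_x(A_\tau<\eta r)\le\delta\qquad\text{whenever $r(x)$ is large.}
\end{equation}

\emph{Step 1: order of magnitude.} Let $\Theta(R)$ be the supremum of
$r\cdot(w\vee v)$ over the types with $R_0\le r\le R$. It is finite. Take
$\delta=c/16$ in \eqref{eq:eta}, and choose $\Lambda$ with
$2/\eta+1\le c\Lambda/16$. Put $\kappa=1\vee\{2\Theta(r/2)/(c\Lambda)\}$, so that
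$(w\vee v)/\kappa\le\Lambda/r$ at the entrance points.

The right sides of \eqref{eq:lin} and \eqref{eq:nonlin} are monotone and concave
along rays from the origin. Dividing the boundary values by $\kappa\ge1$
therefore divides the solution by at most $\kappa$. Apply Lemma~\ref{lem:comp} and
\eqref{eq:up} with $\lambda=\Lambda/r$ to the boundary values divided by $\kappa$.
For large $r$ this gives
\[
 r\,(w\vee v)(x)\le\kappa\Bigl(\frac2\eta+\Lambda\delta+o(1)\Bigr)
 \le\frac{\kappa c\Lambda}8=\frac{c\Lambda}8\vee\frac{\Theta(r/2)}4.
\]
It follows that $\Theta$ is bounded.

Since $A/r$ is bounded in probability, \eqref{eq:low} shows that $rv_{1/r}(x)$ is
bounded away from zero. We have $v\ge v_{1/r}$, and \eqref{eq:spec} gives
$w(x)\ge v_{1/r}(x)-o(1/r)$. So there are positive constants $c_1,C_1$ such that
\begin{equation}\label{eq:order}
 c_1\le r(x)w(x)\le C_1,\qquad c_1\le r(x)v(x)\le C_1
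\end{equation}
whenever $r(x)$ is large.

\emph{Step 2: a contraction.} At the entrance points we now have
$w\vee v\le2C_1/(cr)$. Lemma~\ref{lem:comp} and \eqref{eq:order} give
\begin{equation}\label{eq:wTw}
 w(x)=Tw+o(1/r)=(1+o(1))\,Tw.
\end{equation}
Let $\theta$ be either $w$ or $v$, and let $V$ and $M$ be the corresponding
processes. For large $r$ we have $M_0=T\theta\ge c_1/(2r)$. We claim that there is
a constant $\gamma>0$ such that, for all $\kappa\ge1$,
\begin{equation}\label{eq:contr}
 T(\kappa\theta)\le\{\kappa-\gamma(\kappa-1)\}\,T\theta.
\end{equation}

The concave map $z\mapsto z/(1+Bz/2)$ has derivative $(1+Bz/2)^{-2}$. By induction
along the spine,
\[
 T(\kappa\theta)-T\theta\le(\kappa-1)\,\Eh\{V_\tau^2\theta(X_\tau)\}
 =(\kappa-1)\,M_0\,\E_QV_\tau,
\]
where $Q$ has density $M_\tau/M_0$ with respect to $\Ph_x$. This density is at
most $4C_1/(cc_1)$. By \eqref{eq:eta} we can therefore choose a new constant
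$\eta$ with $Q(A_\tau<\eta r)\le1/4$. Optional stopping gives
$Q(\min_kM_k\le M_0/4)\le1/4$. Outside these two events, \eqref{eq:kirch} shows
that
\[
 1-V_\tau\ge\eta rM_0/8\ge\eta c_1/16.
\]
Hence $\E_QV_\tau\le1-\eta c_1/32$, which proves \eqref{eq:contr}.

\emph{Step 3: conclusion.} Let $\kappa(R)$ be the supremum of $(w/v)\vee(v/w)$
over the types with $r\ge R$. By \eqref{eq:order}, it decreases to a finite limit
$\kappa_*\ge1$. With $\kappa=\kappa(cr/2)$, we have $w\le\kappa v$ and
$v\le\kappa w$ at the entrance points. So \eqref{eq:wTw} and \eqref{eq:contr} give
\[
 \frac{w(x)}{v(x)}\vee\frac{v(x)}{w(x)}\le(1+o(1))\{\kappa-\gamma(\kappa-1)\}.
\]
Thus $\kappa_*\le\kappa_*-\gamma(\kappa_*-1)$, so $\kappa_*=1$. This proves
\eqref{eq:cap}. Combining it with \eqref{eq:spec},
\[
 \E_x(1-e^{-\lambda Z/r}|Z>0)
 =\int\frac{\lambda(1+t)}{r+\lambda t}\,\mu_x(dt)+o(1)
 =\int\frac{\lambda t}{r+\lambda t}\,\mu_x(dt)+o(1),
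\]
which is \eqref{eq:capmix}.

(ii) Suppose that $A/r\to1$ along all sequences. Fix $0<\varepsilon\le1/2$, and
let $\tau_\varepsilon$ be the first time at which $r(X_k)\le\varepsilon r$. Since
$r(X_{\tau_\varepsilon})\ge c\varepsilon r\to\infty$, the Markov property gives
$A-A_{\tau_\varepsilon}\le(\varepsilon+o(1))r$, and hence
$A_{\tau_\varepsilon}\ge(1-\varepsilon-o(1))r$, in probability. The case
$\varepsilon=1/2$ shows that (i) applies.

For $\varepsilon<1/2$, use \eqref{eq:up} at the time $\tau_\varepsilon$, with
$\lambda=C_1/(c\varepsilon r)$ and $2a=(1-2\varepsilon)r$. It gives
$\limsup rv(x)\le2/(1-2\varepsilon)$. On the other hand, \eqref{eq:low} gives
$\liminf rv(x)\ge2$. So $\PP_x(Z>0)\sim2h(x)/r$, that is,
$\E_x(Z|Z>0)\sim r/2$. The exponential limit now follows from
Theorem~\ref{thm:iff}(ii), and so does the converse implication.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stein}]
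We use the construction of Section~\ref{sec:tree}. Let $L=Z^s-Z^e$ be the length
to the left of the chosen point. Given $Z^s$, the variable $Z^e$ is uniform on
$[0,Z^s]$. Integration by parts therefore gives, for Lipschitz $f$ with $f(0)=0$,
\[
 \E f(Z^e/a)=\E\{(L/a)f'(Z^e/a)\}.
\]
Condition on $U$ and on the ordered broods of the spine. The subtrees to the left
of the spine are then independent of those to the right, and $L$ has conditional
mean $H$. We obtain the exact identity
\begin{equation}\label{eq:kernel}
 \E f(Z^e/a)=\E\{(H/a)f'(Z^e/a)\}.
\end{equation}

Let $\phi$ be the indicator of a Borel set, and let $Y\sim\Exp(1)$. The Stein
equation $f'-f=\phi-\E\phi(Y)$ used by Pek\"oz and R\"ollin (2011) has the
solution $f(z)=\E\phi(Y)-\E\phi(z+Y)$. It satisfies $f(0)=0$ and
$f'(z)=\phi(z)-\E\phi(z+Y)\in[-1,1]$. By \eqref{eq:kernel},
\[
 \E\phi(Z^e/a)-\E\phi(Y)=\E\{(1-H/a)f'(Z^e/a)\},
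\]
which proves \eqref{eq:stein1}.

For \eqref{eq:stein2}, write
\[
 H=\frac{\bar A}2+(1-U)h(X_n)+\sum_k\Bigl(B_k^--\frac{\bar B_k}2\Bigr).
\]
Given $X_0,\dots,X_n$, the variable $B_k^-$ has mean $\bar B_k/2$, and it is
independent of $Z^e-R_k$ by \eqref{eq:Ze}. Hence
\begin{align*}
 \bigl|\E\{(B_k^--\bar B_k/2)f'(Z^e/a)\}\bigr|
 &=\bigl|\E\{(B_k^--\bar B_k/2)\,[f'(Z^e/a)-f'((Z^e-R_k)/a)]\}\bigr|\\
 &\le2\,\E\{(B_k+\bar B_k)\I[R_k>0]\}.
\end{align*}
Given the spine, the event $\{R_k>0\}$ has probability at most $1\wedge s_k$. This
proves \eqref{eq:stein2}.

Finally, if $a=\E(Z|Z>0)$, then $Z^e/a$ has density $\PP(Z/a>t\,|\,Z>0)$, so
\[
 d_{\mathrm W}\bigl(\law(Z/a\,|\,Z>0),\Exp(1)\bigr)
 =2\,d_{\mathrm{TV}}\bigl(\law(Z^e/a),\Exp(1)\bigr).\qedhere
\]
\end{proof}

\section*{References}
\begingroup\small\parindent0pt\parskip2pt

Aldous, D. J. and Brown, M. (1992). Inequalities for rare events in
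time-reversible Markov chains. I. In \emph{Stochastic Inequalities} 1--16. IMS,
Hayward, CA.

Bai, T., Chen, X. and Lin, S. (2026). Critical branching random walks on
$\mathbb Z^2$: local survival probabilities and Yaglom limit theorems.
arXiv:2609.15538.

Birkner, M. (2004). A condition for weak disorder for directed polymers in random
environment. \emph{Electron. Commun. Probab.} \textbf{9} 22--25.

Birkner, M., Geiger, J. and Kersting, G. (2005). Branching processes in random
environment---a view on critical and subcritical cases. In \emph{Interacting
Stochastic Systems} 269--291. Springer, Berlin.

Bolthausen, E. (1989). A note on the diffusion of directed polymers in a random
environment. \emph{Comm. Math. Phys.} \textbf{123} 529--534.

Cardona-Tob\'on, N., Jaramillo, A. and Palau, S. (2024). Rates on Yaglom's limit
for Galton--Watson processes in a varying environment. \emph{ALEA} \textbf{21}.

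Dolgopyat, D., Hebbar, P., Koralov, L. and Perlman, M. (2018). Multi-type
branching processes with time-dependent branching rates. \emph{J. Appl. Probab.}
\textbf{55} 701--727.

Foster, J. and Ney, P. (1978). Limit laws for decomposable critical branching
processes. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{46} 13--43.

Garet, O. and Marchand, R. (2013). The critical branching random walk in a random
environment dies out. \emph{Electron. Commun. Probab.} \textbf{18}.

Geiger, J. (1999). Elementary new proofs of classical limit theorems for
Galton--Watson processes. \emph{J. Appl. Probab.} \textbf{36} 301--309.

Harris, S. C., Horton, E., Kyprianou, A. E. and Wang, M. (2022). Yaglom limit for
critical nonlocal branching Markov processes. \emph{Ann. Probab.} \textbf{50}
2373--2408.

Harris, T. E. (1963). \emph{The Theory of Branching Processes}. Springer, Berlin.

van der Hofstad, R. and Holmes, M. (2013). The survival probability and $r$-point
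functions in high dimensions. \emph{Ann. of Math.} \textbf{178} 665--685.

Jagers, P. (1974). Galton--Watson processes in varying environments.
\emph{J. Appl. Probab.} \textbf{11} 174--178.

Joffe, A. and Spitzer, F. (1967). On multitype branching processes with
$\rho\le1$. \emph{J. Math. Anal. Appl.} \textbf{19} 409--430.

Keilson, J. (1979). \emph{Markov Chain Models---Rarity and Exponentiality}.
Springer, New York.

Kersting, G. (2020). A unifying approach to branching processes in a varying
environment. \emph{J. Appl. Probab.} \textbf{57} 196--220.

Kolmogorov, A. N. (1938). Zur L\"osung einer biologischen Aufgabe.
\emph{Izv. NII Mat. Mekh. Tomsk. Univ.} \textbf{2}.

Kurtz, T., Lyons, R., Pemantle, R. and Peres, Y. (1997). A conceptual proof of the
Kesten--Stigum theorem for multi-type branching processes. In \emph{Classical and
Modern Branching Processes} 181--185. Springer, New York.

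Lalley, S. P. and Zheng, X. (2011). Occupation statistics of critical branching
random walks in two or higher dimensions. \emph{Ann. Probab.} \textbf{39}
327--368.

Le Gall, J.-F. (1994). Hitting probabilities and potential theory for the Brownian
path-valued process. \emph{Ann. Inst. Fourier} \textbf{44} 277--306.

Lyons, R. (1992). Random walks, capacity and percolation on trees.
\emph{Ann. Probab.} \textbf{20} 2043--2088.

Lyons, R., Pemantle, R. and Peres, Y. (1995). Conceptual proofs of $L\log L$
criteria for mean behavior of branching processes. \emph{Ann. Probab.}
\textbf{23} 1125--1138.

Marchal, P. (1998). The best bounds in a theorem of Russell Lyons.
\emph{Electron. Commun. Probab.} \textbf{3} 91--94.

Pek\"oz, E. A. and R\"ollin, A. (2011). New rates for exponential approximation
and the theorems of R\'enyi and Yaglom. \emph{Ann. Probab.} \textbf{39} 587--608.

Powell, E. (2019). An invariance principle for branching diffusions in bounded
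domains. \emph{Probab. Theory Related Fields} \textbf{173} 999--1062.

Yaglom, A. M. (1947). Certain limit theorems of the theory of branching random
processes. \emph{Dokl. Akad. Nauk SSSR} \textbf{56} 795--798.

\endgroup
\end{document}
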